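\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,a4wide}
\usepackage{hyperref}

\title{Can the sign and the volume of a valuation be determined\\ in higher dimensions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spec}{Spec}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\scrE}{\mathcal{E}}
\newcommand{\scrL}{\mathcal{L}}
\newcommand{\scrM}{\mathcal{M}}
\newcommand{\scrO}{\mathcal{O}}
\newcommand{\bb}{\mathbf{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
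\newtheorem{rem}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
For a divisorial valuation centered at infinity on $\cc[x,y]$, an explicit computation with key forms yields both its sign and its volume. We show that neither can be determined in this way on affine varieties of higher dimension. The sign is not a constructible function on algebraic families of valuations, and no algorithm decides whether two valuations have the same volume. The latter follows from two undecidability results for line bundles on smooth projective varieties: one cannot decide whether two big line bundles have equal volumes, or whether $h^1(mL)$ has maximal growth. The same construction gives a line bundle whose diminished base locus is not Zariski closed.
\end{abstract}

\section{Introduction}

\begin{notation}
Let $R$ be a finitely generated integral $\cc$-algebra of dimension $n$. A {\em divisorial semidegree} $\delta$ on $R$ is the order of pole along a prime divisor contained in $U\setminus\spec R$, where $U$ is a normal variety having $\spec R$ as an open subset. So $-\delta$ is a divisorial valuation centered at infinity. We call $\delta$ {\em non-negative} if $\delta\geq0$ on $R\setminus\{0\}$, and {\em positive} if $\delta>0$ on $R\setminus\cc$. Its {\em volume} is
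\[
\vol(\delta):=\limsup_{d\to\infty}\frac{\dim\{f\in R:\delta(f)\leq d\}}{d^n/n!}.
\]
\end{notation}

Positivity is one of the conditions needed for $\delta$ to define a projective completion of $\spec R$, and the volume is then the degree of that completion. Mondal \cite{mondal} asked how to determine the sign of $\delta$ on an arbitrary $R$, and solved the problem for $R=\cc[x,y]$. There $\delta$ has a finite sequence of {\em key forms}, computed from its generic Puiseux series. If $g$ is the last of them, then $\delta$ is non-negative iff $\delta(g)\geq0$, and whether $g$ is a polynomial settles positivity when $\delta(g)=0$. If $\delta(g)>0$, the intersection matrix given in \cite{mondal} shows that $\vol(\delta)=1/(m_\delta\,\delta(g))$, where $m_\delta$ is the greatest common divisor of the values of the other key forms. See \cite{favre-jonsson} for the earlier case of valuations arising in dynamics, and \cite{xie} for finite sets of valuations. A similar looking formula in dimension three behaves quite differently:

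\begin{example}\label{sl2}
Let $R$ be the coordinate ring of $\mathrm{SL}_2$, with matrix entries $z_{ij}$. The functions $x:=z_{22}/z_{21}$, $y:=z_{11}z_{21}$ and $z:=z_{21}$ generate its field of fractions. For $t\in\cc$ put
\[
\delta_t(f):=\deg_x\left(f|_{\,y=x^2+tx^{-1}+\zeta x^{-2},\ z=\eta x}\right),
\]
where $\zeta,\eta$ are indeterminates. Then $\delta_t$ is positive for $t\notin\qq$, but not for $t=0,-\frac12,-\frac23,-\frac34,\ldots$ (see Example \ref{sl2-proof}). So finitely many algebraic conditions on $t$ cannot detect positivity.
\end{example}

All semidegrees of Example \ref{sl2} are non-negative, so it does not rule out a numerical criterion for non-negativity, or a formula for the volume. This leaves the following problem.

\begin{question}\label{main-question}
Is there, in every dimension, a finite procedure that tells whether a divisorial semidegree is non-negative? Is there one that determines its volume?
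\end{question}

We show that for procedures of the kind available on $\cc[x,y]$, both answers are negative.

\begin{thm}\label{sign-thm}
There are a Zariski open set $B\subseteq\cc$, a smooth morphism $U\to B$ with irreducible six-dimensional fibres, and a divisor $\scrE\subset U$, smooth over $B$ with irreducible fibres, with the following properties. Each $U_t\setminus\scrE_t$ is affine, and the order of pole $\delta_t$ along $\scrE_t$ satisfies:
\begin{enumerate}
\item\label{generic-assertion} $\delta_t$ is positive for all $t\in B$ outside a countable set;
\item\label{special-assertion} $\delta_t$ takes negative values for infinitely many $t\in B$.
\end{enumerate}
In particular, the set of $t$ for which $\delta_t$ is non-negative is not constructible.
\end{thm}

\begin{rem}
Key forms are computed by field operations and tests for zero. Suppose a procedure of this kind stops on every input $t$. The run that it makes for a $t$ transcendental over its constants is then also its run for all but finitely many $t$. Hence no such procedure determines the sign in Theorem \ref{sign-thm}.
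\end{rem}

For the volume we rule out all algorithms. If $L$ is a line bundle on an $n$-dimensional projective variety, let $\hat h^i(L):=\limsup_m n!\,h^i(mL)/m^n$, as in \cite{kuronya}. Thus $\hat h^0(L)=\vol(L)$.

\begin{thm}\label{volume-thm}
There is an integer $n$ such that no Turing machine solves any of the following problems, for inputs of dimension $n$ defined over $\bar\qq$.
\begin{enumerate}
\item\label{semidegree-assertion} Given two smooth affine varieties, each with a positive divisorial semidegree, decide whether the semidegrees have the same volume.
\item\label{bundle-assertion} Given two smooth projective varieties, each with a big line bundle, decide whether the line bundles have the same volume.
\item\label{h1-assertion} Given a big line bundle $L$ on a smooth projective variety, decide whether $\hat h^1(L)=0$.
\end{enumerate}
\end{thm}

Here varieties and divisors are given by equations, and a semidegree is given by the variety $U$ and the divisor that define it.

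\begin{rem}
The proofs use split bundles over abelian varieties, a device of Cutkosky \cite{cutkosky}. K\"uronya, Lozovanu and Maclean \cite{klm} used it to produce transcendental volumes. We use it to cut a lattice of line bundles on another variety by a linear matrix inequality. In Theorem \ref{sign-thm} that variety belongs to a family of rational surfaces in which infinitely many $(-2)$-classes become effective, a mechanism due to Lesieutre \cite{lesieutre}. In Theorem \ref{volume-thm} it is a fibre product of rational elliptic surfaces, as in \cite{grassi-morrison}. The idea of forcing integrality by a polygon inscribed in a curve comes from the work of Hatami and Norine \cite{hatami-norine} on graph densities. For an earlier geometric use of Hilbert's tenth problem, see \cite{poonen}.
\end{rem}

Our last result concerns the diminished base locus $\bb_-(D)$ of an $\rr$-divisor $D$. This is the union of the stable base loci $\bb(D+A)$, where $A$ is ample and $D+A$ is a $\qq$-divisor \cite{elmnp}. Lesieutre \cite{lesieutre} showed that $\bb_-(D)$ need not be closed. His divisor has irrational coefficients, and we know of no earlier example in which $D$ is a line bundle.

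\begin{cor}\label{bundle-cor}\mbox{}
\begin{enumerate}
\item\label{big-assertion} There is a line bundle on a smooth projective family over a curve which is big on infinitely many fibres, and has Iitaka dimension $-\infty$ on the very general fibre.
\item\label{base-assertion} There is a pseudoeffective line bundle on a smooth complex projective variety whose diminished base locus is not Zariski closed.
\end{enumerate}
\end{cor}

\begin{rem}
Two questions are not settled here. Our algebras are not polynomial rings, so Question \ref{main-question} remains open for $\cc[x_1,\ldots,x_n]$, $n\geq3$. We also do not know whether a Turing machine can determine the sign over $\bar\qq$. That would follow from an algorithm for bigness, which is the analogue for $\hat h^0$ of Problem \ref{h1-assertion} in Theorem \ref{volume-thm}.
\end{rem}

\section{Preliminaries}

\begin{notation}
We write line bundles additively, usually omit pullbacks, and let $\nn$ include $0$. The standard basis of $\zz^r$ is $e_1,\ldots,e_r$. For $w\in\rr^r$ we write $|w|:=w_1+\cdots+w_r$.
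\end{notation}

\subsection{Semidegrees associated with lattices of line bundles}\label{lattice-section}

Let $W$ be a smooth projective variety. Choose line bundles $\scrL(e_1),\ldots,\scrL(e_r)$ on $W$ and put $\scrL(w):=\sum w_i\scrL(e_i)$. Let $\Lambda\subseteq\zz^r$ be a subgroup and $\Theta\subset W$ an ample prime divisor. Then
\[
U:=\spec_W\bigoplus_{w\in\Lambda}\scrL(w)
\]
is a Zariski locally trivial torus bundle over $W$. The preimage $\scrE$ of $\Theta$ is a prime divisor, and $U\setminus\scrE$ is affine because $W\setminus\Theta$ is. The order of pole along $\scrE$ is therefore a divisorial semidegree $\delta$ on $R:=\scrO(U\setminus\scrE)$. For every $d\in\zz$,
\begin{equation}\label{filtration}
\{f\in R:\delta(f)\leq d\}=\bigoplus_{w\in\Lambda}H^0(W,\scrL(w)+d\Theta).
\end{equation}

We also use the projective bundle $X:=\pp(\bigoplus_i\scrL(e_i))$ and its tautological quotient bundle $\xi$. For $m\geq0$,
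\begin{equation}\label{bundle}
H^q(X,m\xi)=\bigoplus_{w\in\nn^r,\ |w|=m}H^q(W,\scrL(w)).
\end{equation}
Each summand has dimension $O(m^{\dim W})$, uniformly in $w$. This standard bound follows by writing each $\scrL(e_i)$ as a difference of very ample divisors and using induction on the dimension. The coordinate hyperplanes $Z_i\subset X$ satisfy $\xi\sim\scrL(e_i)+Z_i$.

\subsection{Line bundles on powers of an elliptic curve}\label{abelian-section}

Fix an elliptic curve $T$ over $\qq$. A vector $v\in\zz^g$ defines a homomorphism $T^g\to T$. The matrices $vv^{\mathsf T}$, with $v=e_i$ or $v=e_i+e_j$ $(i<j)$, form a basis of the group of symmetric integer $g\times g$ matrices. Send each of them to the pullback of the origin of $T$, and extend additively. This attaches to every symmetric integer matrix $N$ a line bundle $\scrM(N)$ on $T^g$, whose Hermitian form has matrix $N$. We need the following facts \cite[\S\S3, 16]{mumford}.
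\begin{enumerate}
\item[(A1)] $\scrM(N)$ is ample iff $N$ is positive definite. If it has a nonzero section, then $N$ is positive semidefinite.
\item[(A2)] If $\det N\neq0$ and $N$ has $i$ negative eigenvalues, then $h^i(\scrM(N))=|\det N|$ and all other cohomology vanishes.
\end{enumerate}
For real $N$ we regard $\scrM(N)$ as a real class. By (A1) it is nef when $N$ is positive semidefinite.

\subsection{Fibre products of rational elliptic surfaces}

Fix a pencil of plane cubics over $\qq$ with nine distinct base points and only reduced irreducible members. A general pencil has these properties. Let $\pi:S\to\pp^1$ be the resulting elliptic surface, $F=-K_S$ the class of a fibre, and $\sigma_0,\sigma_1$ two of the nine exceptional curves. For $u\in\zz$ put
\[
\sigma_u:=(1-u)\sigma_0+u\sigma_1+u(u-1)F.
\]
Then $\sigma_u\cdot F=1$ and $\sigma_u\cdot\sigma_v=(u-v)^2-1$. By Riemann--Roch, $\sigma_u$ is effective. As the fibres are irreducible, it is a section plus $j\geq0$ fibres. Sections have square $-1$, so $j=0$. Thus $\sigma_u$ is the class of a section.

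For $P(u)=au^2-2bu+c$ with $a,b,c\in\zz$, define
\[
D(P):=(a-b)\sigma_0+b\sigma_1+(c+a-b)F.
\]
This is linear in $P$, and satisfies $D(P)\cdot F=a$ and $D(P)\cdot\sigma_u=P(u)$. A class in the span of $\sigma_0,\sigma_1,F$ is determined by its intersections with the $\sigma_u$.

\begin{lemma}\label{splitting-lemma}
Assume $a>0$, and let $\nu:=\min_{u\in\zz}P(u)$. Then $R^1\pi_*D(P)=0$ and $\pi_*D(P)=\bigoplus_{l=1}^a\scrO(d_l)$, where
\begin{enumerate}
\item $d_l\geq\nu$ for all $l$;
\item if $0\leq j<a$, then at least $j$ of the $d_l$ are smaller than $\nu+j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibres are integral of arithmetic genus one, which gives the vanishing and the rank. Let $D:=D(P)$, and choose $v\in\zz$ with $P(v)=\nu$.

The effective divisor $G_v:=\sigma_v+\sigma_{v+1}+F$ satisfies $G_v\cdot\sigma_u=2(u-v)(u-v-1)$ and $G_v\cdot F=2$. It is therefore nef, with $G_v^2=2$. The same holds for $G_{v-1}$. Write $P(u)-\nu=a(u-v)^2+\lambda(u-v)$. Since $P(v\pm1)\geq\nu$, we have $-a\leq\lambda\leq a$. Hence
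\[
D-\nu F\equiv\frac{a+\lambda}{4}G_{v-1}+\frac{a-\lambda}{4}G_v
\]
is nef and big. Kawamata--Viehweg vanishing gives $H^1(S,D-(\nu+1)F)=0$, which proves the first assertion.

The divisor $D-(\nu+j)F$ has degree $-j$ on the $(-1)$-curve $\sigma_v$. So all its sections vanish to order at least $j$ along $\sigma_v$. Their restrictions to a smooth fibre thus span a space of dimension at most $a-j$. That dimension is the number of $l$ with $d_l\geq\nu+j$.
\end{proof}

Now take $k+1$ copies $S_0,\ldots,S_k$ of $S$. Compose their fibrations with automorphisms of $\pp^1$ so that the sets of critical values are disjoint. The fibre product $Y$ of the $S_i$ over $\pp^1$ is then a smooth projective variety of dimension $k+2$. We again write $F$ for the class of a fibre.

\begin{prop}\label{product-prop}
Let $P_0,\ldots,P_k$ be polynomials as above, with the same leading coefficient $a>0$. Let $L_0:=\sum_iD(P_i)$, with the $i$-th term pulled back from $S_i$. Put $\nu:=\sum_i\min_\zz P_i$, and let $s\in\zz$.
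\begin{enumerate}
\item\label{vanishing} If $\nu+s\geq0$, then $h^1(Y,L_0+sF)=0$.
\item\label{growth} If $0\leq j<a$ and $\nu+s\leq-(k+2)j$, then $h^1(Y,L_0+sF)\geq j^{k+2}$.
\item\label{convexity} $h^0(L_0+sF)$ is a convex function of $s$, and $h^0(L_0+sF)-h^1(L_0+sF)$ is an affine function of $s$.
\item\label{ampleness} $L_0+sF$ is ample for large $s$.
\end{enumerate}
\end{prop}

\begin{proof}
By the K\"unneth formula, $L_0+sF$ has the cohomology of the bundle $\scrO(s)\otimes\bigotimes_i\pi_*D(P_i)$ on $\pp^1$. This gives Assertion \ref{convexity}. By Lemma \ref{splitting-lemma}, all summands of the bundle have degree at least $\nu+s$, which gives Assertion \ref{vanishing}. In the situation of Assertion \ref{growth}, at least $j^{k+1}$ summands have degree at most $\nu+s+(k+1)(j-1)\leq-j-1$. Each contributes at least $j$ to $h^1$. Finally, $L_0$ is ample on all fibres, which gives Assertion \ref{ampleness}.
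\end{proof}

\subsection{Diophantine equations and linear matrix inequalities}\label{diophantine-section}

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{matiyasevich}, there is an integer polynomial $Q$ such that the set of $e\in\nn$ for which $Q(e,\cdot)$ has a zero with coordinates in $\nn$ is not recursive. Move the negative terms of $Q$ to the other side, and introduce an unknown for each intermediate sum and product. Replace each equation $xy=z$ by the two equations $v=x+y$ and $v^2-x^2-y^2=2z$. Finally, adjoin an unknown $u_0$ equal to the sum of all the others. We obtain a system
\begin{equation}\label{system}
\lambda_j(1,u_0,u_0^2,\ldots,u_k,u_k^2)=0\qquad(1\leq j\leq J),
\end{equation}
where the $\lambda_j$ are integer linear forms and the first equation is $u_0-u_1-\cdots-u_k=0$. The numbers $k$ and $J$ do not depend on $e$. No algorithm decides from $e$ whether \eqref{system} has a solution in $\nn^{k+1}$.

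Let $K$ be the largest, over $j$, of the sum of the absolute values of the coefficients of $\lambda_j$. Then $K\geq k+1$. Put $\kappa:=450K^2$ and $r:=2k+9$, and write the points of $\rr^r$ as
\[
p=(\mu_0,\ldots,\mu_6;\ b_1,c_1,\ldots,b_k,c_k;\ s_1,s_2).
\]
Let $\Phi$ be the linear functional on real polynomials of degree at most $6$ with $\Phi(x^i)=\mu_i$, and let $\omega(x):=(1+x^2)^2$. The following depend linearly on $p$, with integer coefficients:
\begin{gather*}
a:=\Phi(\omega),\qquad b_0:=\Phi(x\omega),\qquad c_0:=\Phi(x^2\omega),\\
P_i(u):=au^2-2b_iu+c_i\quad(0\leq i\leq k),\qquad \ell_j:=\lambda_j(a,b_0,c_0,\ldots,b_k,c_k).
\end{gather*}
Let $N(p)$ be the block diagonal symmetric matrix with the following blocks:
\begin{enumerate}
\item[(B1)] the $4\times4$ Hankel matrix $(\mu_{i+j})_{0\leq i,j\leq3}$;
\item[(B2)] the matrices $\left(\begin{smallmatrix}a&b_i\\ b_i&c_i\end{smallmatrix}\right)$, $1\leq i\leq k$;
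\item[(B3)] the scalars $\mu_0+\kappa\ell_j$ and $\mu_0-\kappa\ell_j$, $1\leq j\leq J$;
\item[(B4)] the $r$ coordinates of $p$.
\end{enumerate}
Its size $g$ does not depend on $e$. Let $\Omega$ be the open convex cone on which $N(p)$ is positive definite. On $\Omega$ we have $a>0$, so that
\[
\nu(p):=\kappa\sum_{i=0}^k\min_{u\in\zz}P_i(u)-\mu_0
\]
is a continuous homogeneous function there. It does not involve $s_1$ or $s_2$.

\begin{prop}\label{diophantine-prop}
System \eqref{system} has a solution in $\nn^{k+1}$ iff $\nu(p)<0$ for some $p\in\Omega$.
\end{prop}

\begin{proof}
Let $(u_i)$ be a solution. Define $p^0$ by $\mu_i=u_0^i/\omega(u_0)$, $b_i=u_i$, $c_i=u_i^2$ and $s_1=s_2=0$. At $p^0$ we have $a=1$, $P_i(u)=(u-u_i)^2$ for all $i$, and $\ell_j=0$. Hence $\nu(p^0)=-\mu_0<0$, the blocks (B3) are positive, and the other blocks are positive semidefinite. Choose $p^1$ at which (B1), (B2) and (B4) are positive definite, for instance $\mu_i=1/(i+1)$, $b_i=s_1=s_2=1$ and $c_i$ large. For small $\epsilon>0$ the point $p^0+\epsilon p^1$ lies in $\Omega$ and has $\nu<0$.

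Conversely, let $p\in\Omega$ satisfy $\nu(p)<0$, and rescale it so that $a=1$. Non-negative polynomials in one variable are sums of squares, so (B1) shows that $\Phi$ is non-negative on them. In particular $P_0(u)=\Phi((x-u)^2\omega)\geq0$ for all real $u$. Together with (B2), this shows that both terms of
\[
P_i(u)=(u-b_i)^2+(c_i-b_i^2)
\]
are non-negative, for every $i$. By (B4) all $b_i$ are positive. Let $u_i\in\nn$ be an integer nearest to $b_i$. Then $\nu(p)<0$ gives
\begin{equation}\label{small}
P_i(u_i)<\mu_0/\kappa\qquad(0\leq i\leq k).
\end{equation}

We claim that for all real $x$,
\begin{equation}\label{weight}
1\leq9\left((x-u_0)^2+\frac1{(1+u_0^2)^2}\right)\omega(x).
\end{equation}
This is clear if $|x-u_0|\geq1$. Otherwise $1+u_0^2\leq3(1+x^2)$, and it is clear again. Applying $\Phi$ to \eqref{weight} and using \eqref{small}, we get $\mu_0\leq\mu_0/2+9(1+u_0^2)^{-2}$. Hence
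\[
\mu_0/\kappa\leq\eta^2,\qquad\text{where}\quad\eta:=\frac1{5K(1+u_0^2)}.
\]
By \eqref{small} and (B3), it follows that
\[
|b_i-u_i|\leq\eta,\qquad0\leq c_i-b_i^2\leq\eta^2,\qquad|\ell_j|\leq\eta^2.
\]
The case $j=1$ shows that the integer $u_0-u_1-\cdots-u_k$ has absolute value at most $\eta^2+(k+1)\eta<1$. So it vanishes, and $0\leq u_i\leq u_0$ for all $i$. Consequently
\[
|c_i-u_i^2|\leq\eta^2+\eta(2u_0+\eta)\leq\frac3{5K}.
\]
The left side of each equation in \eqref{system} is therefore an integer of absolute value at most $\eta^2+3/5<1$. Thus $(u_i)$ is a solution.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{sign-thm}]
Parametrize the smooth locus of a cuspidal plane cubic $C$ by $\tau\mapsto[\tau:1:\tau^3]$. Fix $\qq$-linearly independent numbers $t_2,\ldots,t_{10}$, and let $t_1=t$ vary in $\cc\setminus\{t_2,\ldots,t_{10}\}$. Let $S_t$ be the blow-up of $\pp^2$ at the corresponding ten points of $C$. Write $H$ for the class of a line and $E_1,\ldots,E_{10}$ for the exceptional curves. The strict transform of $C$, still denoted by $C$, is anticanonical and has $C^2=-1$. By the group law on $C$, a class $\gamma=dH-\sum m_iE_i$ with $\gamma\cdot C=0$ is trivial on $C$ iff
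\begin{equation}\label{period}
m_1t+m_2t_2+\cdots+m_{10}t_{10}=0.
\end{equation}
For $\gamma\neq0$ this holds for at most one value of $t$. Let $Z$ be the countable set of all these values.

Consider the classes
\[
\alpha:=E_1-E_2,\qquad\beta:=6H-3E_1-2(E_3+\cdots+E_9)-E_{10}.
\]
They are orthogonal to $C$, and satisfy $\alpha^2=\beta^2=-2$ and $\alpha\cdot\beta=3$. Let $\theta:=(3+\sqrt5)/2$ and $D:=\alpha+\theta\beta$. Then
\begin{equation}\label{golden}
D^2=D\cdot C=0,\qquad D\cdot H>0,\qquad D\cdot(x\alpha+y\beta)=\sqrt5\,(\theta x-y).
\end{equation}
On $W_t:=S_t\times T^2$ define, for $(x,y)\in\zz^2$,
\[
\scrL(x,y):=(x\alpha+y\beta)\boxtimes\scrM\begin{pmatrix}y-x&x\\ x&y-2x\end{pmatrix}.
\]
The eigenvalues of this matrix are $y-\theta x$ and $y-\theta^{-1}x$.

The $W_t$ form a smooth projective family. Choose a smooth, geometrically irreducible, very ample divisor on its generic fibre, and spread it out to divisors $\Theta_t$ with the same properties over a Zariski open set $B$. Apply Section \ref{lattice-section} with $\Lambda=\zz^2$. This gives $U$, $\scrE$ and $\delta_t$. We treat the two assertions separately.

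\paragraph{Case 1: $t\notin Z$.} We first show that $D$ is nef. Let $\Gamma\neq C$ be an irreducible curve. It meets $C$, since otherwise its class would satisfy \eqref{period}. If $\Gamma^2\geq0$, then $D\cdot\Gamma\geq0$ by the Hodge index theorem. If $\Gamma^2<0$, then adjunction gives $\Gamma^2=-1$ and $\Gamma\cdot C=1$. In that case $(\Gamma+C)^2=0$, so $D\cdot\Gamma=D\cdot(\Gamma+C)\geq0$, again by the Hodge index theorem.

Now suppose that $\scrL(x,y)$ has a nonzero section. Nefness of $D$ and \eqref{golden} give $y\leq\theta x$, while (A1) gives $y\geq\theta x$. As $\theta$ is irrational, $x=y=0$. By \eqref{filtration}, only constants satisfy $\delta_t(f)\leq0$. This proves Assertion \ref{generic-assertion}.

\paragraph{Case 2: special values of $t$.} Define $(x_0,y_0):=(0,1)$ and $(x_{j+1},y_{j+1}):=(y_j,3y_j-x_j)$. Then $y_j>x_j\geq0$ and $x_j^2-3x_jy_j+y_j^2=1$. Hence $y_j>\theta x_j$, and $\gamma_j:=x_j\alpha+y_j\beta$ has square $-2$. This class satisfies \eqref{period} when $t$ equals
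\[
\tau_j:=-\frac{x_jt_2+y_j(2t_3+\cdots+2t_9+t_{10})}{3y_j-x_j}.
\]
The $\tau_j$ are pairwise distinct, so all but finitely many lie in $B$.

Let $t=\tau_j\in B$. We claim that $\gamma_j$ is effective. This is clear if $\gamma_j-C$ is effective. If not, then $h^2(-\gamma_j)=0$ by Serre duality. Also $h^0(-\gamma_j)=0$, since $\gamma_j\cdot H>0$, and $\chi(-\gamma_j)=0$. So $h^1(\gamma_j-C)=h^1(-\gamma_j)=0$. A nonzero section of the trivial bundle $\gamma_j|_C$ then lifts to $S_t$, which proves the claim.

The class $\alpha+\beta$ has square $2$ and positive degree, so it is big. Choose positive integers $x,y$ with $\theta<y/x<\min\{3,y_j/x_j\}$. Then $x\alpha+y\beta$ is a positive combination of $\alpha+\beta$ and $\gamma_j$, so it is big. The second factor of $\scrL(x,y)$ is ample by (A1). Thus $\scrL(x,y)$ is big, and $\scrL(mx,my)-\Theta_t$ has a nonzero section for large $m$. By \eqref{filtration}, $\delta_t$ takes a negative value. This proves Assertion \ref{special-assertion}.
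\end{proof}

\begin{proof}[Proof of Theorem \ref{volume-thm}]
We keep the notation of Section \ref{diophantine-section}, and show that an algorithm for any of the three problems would decide whether \eqref{system} is solvable. By Tarski's theorem we can decide whether $\Omega$ is empty. If it is, there is no solution by Proposition \ref{diophantine-prop}. So assume $\Omega\neq\emptyset$.

Let $Y$ be as in Proposition \ref{product-prop}. For $w\in\zz^r$ define line bundles on $Y$ by
\[
L(w):=\sum_{i=0}^kD(\kappa P_i)+(s_1+s_2-\mu_0)F,\qquad L'(w):=\sum_{i=0}^kD(\kappa P_i)+(2s_1-\mu_0)F.
\]
On $W:=Y\times T^g\times T^g$ put
\[
\scrL(w):=L(w)\boxtimes\scrM(N(w))\boxtimes\scrM(N(w)),
\]
and define $\scrL'(w)$ in the same way from $L'(w)$. Both are additive in $w$. Let $(X,\xi)$ and $(X',\xi')$ be the associated projective bundles. They are defined over a fixed number field and can be computed from $e$. Their dimension
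\[
n=(k+2)+2g+(r-1)
\]
does not depend on $e$.

\paragraph{Step 1: reduction to $\Omega$.} Since $\det N$ is a nonzero homogeneous polynomial, only $O(m^{r-2})$ points $w\in\nn^r$ with $|w|=m$ satisfy $\det N(w)=0$. They contribute $O(m^{n-1})$ to \eqref{bundle}. Suppose $N(w)$ is nonsingular but not positive definite. By (A2), the factor of $\scrL(w)$ on $T^g\times T^g$ then has cohomology only in a degree $\geq2$, so $H^0(\scrL(w))=H^1(\scrL(w))=0$. Let $\Omega_m$ be the set of integer points of $\Omega$ with $|w|=m$. It is contained in $\nn^r$ by (B4). For $q=0,1$ we obtain
\begin{equation}\label{sum}
h^q(X,m\xi)=\sum_{w\in\Omega_m}(\det N(w))^2\,h^q(Y,L(w))+O(m^{n-1}),
\end{equation}
and the same formula for $\xi'$ and $L'$.

Let $w\mapsto\bar w$ be the involution exchanging $s_1$ and $s_2$. It preserves $\Omega_m$, $\det N$ and $L$. Therefore
\begin{equation}\label{difference}
h^0(X',m\xi')-h^0(X,m\xi)=\frac12\sum_{w\in\Omega_m}(\det N(w))^2\,\Delta(w)+O(m^{n-1}),
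\end{equation}
where $\Delta(w):=h^0(L'(w))+h^0(L'(\bar w))-2h^0(L(w))$. The three bundles in $\Delta(w)$ differ by multiples of $F$, and $L'(w)+L'(\bar w)=2L(w)$. So Assertion \ref{convexity} of Proposition \ref{product-prop} gives
\begin{equation}\label{defect}
0\leq\Delta(w)=h^1(L'(w))+h^1(L'(\bar w))-2h^1(L(w)).
\end{equation}

By Assertion \ref{ampleness} of that proposition, there is an integer point $w_0\in\Omega$ with $s_1=s_2$ such that $\scrL(w_0)=\scrL'(w_0)$ is very ample. Nearby rational points also give ample classes, so \eqref{bundle} shows that $\xi$ and $\xi'$ are big. In particular their volumes are limits.

\paragraph{Step 2: the case of no solution.} By Proposition \ref{diophantine-prop}, $\nu\geq0$ on $\Omega$. As $s_1,s_2>0$ on $\Omega$, Assertion \ref{vanishing} of Proposition \ref{product-prop} gives $h^1(L(w))=h^1(L'(w))=0$ for all $w\in\Omega_m$. By \eqref{sum}--\eqref{defect},
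\[
\hat h^1(\xi)=0\qquad\text{and}\qquad\vol(\xi')=\vol(\xi).
\]

\paragraph{Step 3: the case of a solution.} Now $\nu<0$ somewhere on $\Omega$. The only conditions that $\Omega$ imposes on $s_1$ and $s_2$ are $s_1,s_2>0$. Taking both small, we find $\epsilon>0$ and a nonempty open subcone of $\Omega$ on which
\[
\nu+s_1+s_2<-\epsilon|p|,\qquad a>\epsilon|p|,\qquad\det N>\epsilon|p|^g.
\]
For large $m$, the number of points of $\Omega_m$ in this subcone is at least a positive constant times $m^{r-1}$. At each of them, Assertion \ref{growth} of Proposition \ref{product-prop} gives
\[
h^1(L(w))\geq\lfloor\epsilon m/(k+2)\rfloor^{k+2}.
\]
Since $(r-1)+2g+(k+2)=n$, formula \eqref{sum} yields $\hat h^1(\xi)>0$.

Next take $s_1$ small and $s_2$ large. For a suitable $\epsilon>0$ we get a nonempty open subcone on which
\[
\nu+2s_1<-\epsilon|p|,\qquad\nu+s_1+s_2>0,\qquad a>\epsilon|p|,\qquad\det N>\epsilon|p|^g.
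\]
At its integer points $h^1(L(w))=0$, so by \eqref{defect},
\[
\Delta(w)\geq h^1(L'(w))\geq\lfloor\epsilon m/(k+2)\rfloor^{k+2}.
\]
All other terms of the sum in \eqref{difference} are non-negative. Hence $\vol(\xi')>\vol(\xi)$. Steps 2 and 3 prove that Problems \ref{bundle-assertion} and \ref{h1-assertion} are undecidable.

\paragraph{Step 4: semidegrees.} Choose $w_0$ as in Step 1 and a smooth irreducible divisor $\Theta$ in the linear system of $\scrL(w_0)$. Both can be found by a search, since the required properties can be tested. Apply Section \ref{lattice-section} to $\scrL$ and to $\scrL'$, with $\Lambda:=\{w\in\zz^r:|w|=0\}$. We get divisorial semidegrees $\delta$ and $\delta'$ on smooth affine varieties of dimension $n$. By (A1) and (B4), $\scrL(w)$ has no nonzero section unless $w\in\nn^r$. So for $d\geq0$, formulas \eqref{filtration} and \eqref{bundle} give
\[
\{f:\delta(f)\leq d\}\cong H^0(X,d|w_0|\xi),
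\]
and likewise for $\delta'$. The case $d=0$ shows that $\delta$ and $\delta'$ are positive. Moreover $\vol(\delta)=|w_0|^n\vol(\xi)$ and $\vol(\delta')=|w_0|^n\vol(\xi')$. Thus Problem \ref{semidegree-assertion} is undecidable too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bundle-cor}]
For Assertion \ref{big-assertion}, use the notation of the proof of Theorem \ref{sign-thm}, and take the tautological bundle on $\pp(\scrL(1,2)\oplus\scrL(1,3))$. By \eqref{bundle} and Case 1, none of its positive multiples has a nonzero section when $t\notin Z$. For $t=\tau_j$, Case 2 gives a big $\scrL(x,y)$ with $2<y/x<3$, so the tautological bundle is big.

For Assertion \ref{base-assertion} we use \cite[Theorem 1.1]{lesieutre}. On the blow-up $V$ of $\pp^3$ at nine very general points, there is a pseudoeffective $\rr$-divisor $D$ such that $\bb_-(D)$ is a Zariski dense countable union of curves. Its class is constructed there as an eigenvector of an integer matrix, for a simple eigenvalue. So we may write $D=\sum d_iD_i$, with integral divisors $D_i$ and with $d_i$ in a real number field $\qq(\vartheta)$, of degree $r$ say. Let $\iota:\qq(\vartheta)\to\rr$ be the inclusion. Choose rational numbers $u<\vartheta<v$ such that $[u,v]$ contains no other conjugate of $\vartheta$.

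For a linear functional $\Phi$ on $\qq(\vartheta)\otimes\rr$, let $N(\Phi)$ be the block sum of the Gram matrices, in a fixed rational basis, of the quadratic forms
\[
x\mapsto\Phi(x^2)\qquad\text{and}\qquad x\mapsto\Phi\bigl((\vartheta-u)(v-\vartheta)x^2\bigr).
\]
The algebra $\qq(\vartheta)\otimes\rr$ is a product of copies of $\rr$ and $\cc$. The first form is positive semidefinite iff $\Phi$ is a non-negative combination of the real embeddings. The second is then positive semidefinite iff only $\iota$ occurs. So $\iota$ is the unique $\Phi$ with $\Phi(1)=1$ and $N(\Phi)$ positive semidefinite.

In the hyperplane $\Phi(1)=1$, choose a simplex with rational vertices $\Phi_1,\ldots,\Phi_r$ whose interior contains $\iota$. Put $\Phi_w:=\sum w_j\Phi_j$, and let $p$ be the point with $\Phi_p=\iota$. Let $c$ be a positive integer that clears all denominators. On $V\times T^{2r}$ set
\[
\scrL(w):=D_w\boxtimes\scrM(cN(\Phi_w)),\qquad\text{where}\quad D_w:=c\sum_i\Phi_w(d_i)D_i.
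\]
Let $(X,\xi)$ be the associated projective bundle and $\rho:X\to V$ the projection. We have $\xi\equiv\scrL(p)+\sum p_jZ_j$, and $\scrL(p)$ is the sum of $c\rho^*D$ and a nef class. Hence $\xi$ is pseudoeffective, and
\begin{equation}\label{upper}
\bb_-(\xi)\subseteq\rho^{-1}(\bb_-(D))\cup Z_1\cup\cdots\cup Z_r.
\end{equation}

Conversely, let $y\in\bb_-(D)$. Choose an ample $\rr$-divisor $H$ such that $cD+H$ is a $\qq$-divisor and $y\in\bb(cD+H)$. Let $A:=A_1\boxtimes\scrM(I)$, with $A_1$ an ample line bundle on $V$, and let $\epsilon>0$ be rational. For divisible $m$, the space of sections of $m(\xi+\epsilon A)$ is the sum of the spaces $H^0(\scrL(w)+m\epsilon A)$, where $w\in\nn^r$ and $|w|=m$. By (A1), a summand can be nonzero only if $cN(\Phi_{w/m})+\epsilon I$ is positive semidefinite. By compactness of the simplex, this forces $w/m$ into any prescribed neighborhood of $p$ once $\epsilon$ is small. For small $\epsilon$, the divisor $cD+H-(D_{w/m}+\epsilon A_1)$ is therefore ample, and so $y\in\bb(D_{w/m}+\epsilon A_1)$. Thus all sections of $m(\xi+\epsilon A)$ vanish on $\rho^{-1}(y)$. Since $\xi+tA$ is ample for large $t$, a positive multiple of $\xi+\epsilon A$ is $\xi$ plus an ample $\qq$-divisor. It follows that $\rho^{-1}(y)\subseteq\bb_-(\xi)$.

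So $\bb_-(\xi)$ is Zariski dense. By \eqref{upper} it lies in a countable union of proper subvarieties, so it is not all of $X$. Hence it is not closed.
\end{proof}

\begin{example}[The semidegrees of Example \ref{sl2}]\label{sl2-proof}
Put $\psi_+:=x^{-1}$ and $\psi_-:=x^2+tx^{-1}$. For $G\in\cc[x,y]$ let $\delta_\pm(G):=\deg_xG(x,\psi_\pm+\zeta x^{-2})$. Every $f\in R$ is a sum of terms $z^jG_j(x,y)$, $j\in\zz$, which belong to $R$, since they are its weight components for the diagonal torus. We have
\[
\delta_t(f)=\max_j\,(j+\delta_-(G_j)).
\]
Since $y=x^{-1}+z_{12}z_{22}x^{-2}$, the function $z^jG$ is regular along $z=0$ iff $\delta_+(G)\leq j$.

Factor $G=c(x)\prod_i(y-\phi_i)$ using Puiseux series at $x=\infty$. Then
\[
\delta_\pm(G)=\deg c+\sum_i\max\{\deg(\phi_i-\psi_\pm),-2\}.
\]
As $\deg(\psi_+-\psi_-)=2$, we get $\delta_+(G)+\delta_-(G)\geq0$. Equality holds iff $c$ is constant and every $\phi_i$ is $\psi_++O(x^{-2})$ or $\psi_-+O(x^{-2})$. So $\delta_t$ is non-negative, and it fails to be positive iff equality holds for a non-constant $G$. Suppose such a $G$ has $n_+$ roots of the first kind and $n_-$ of the second. The sum of its roots is a polynomial, so $n_++n_-t=0$ and $t\in\qq$.

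Call an irreducible plane curve {\em $(b,c)$-admissible} if at each of its places at infinity we have $x\to\infty$, and $y$ is $bx^{-1}+O(x^{-2})$ or $x^2+cx^{-1}+O(x^{-2})$. For $b\neq0$, the map $(x,y)\mapsto(x-b/y,y)$ turns such a curve into a $(-b,2b+c)$-admissible one. Indeed, places of the first kind become finite, points with $y=0$ become places of the first kind, and places of the second kind keep their kind. The map $(x,y)\mapsto(-x,x^2-y)$ exchanges $b$ and $c$. Starting from the $(1,0)$-admissible curve $y=x^2$ and alternating the two maps, we get a $(j+1,-j)$-admissible curve for every $j\geq0$. A scaling $(x,y)\mapsto(\lambda x,\lambda^2y)$ makes it $(1,-j/(j+1))$-admissible. Its equation shows that $\delta_t$ is not positive for $t=-j/(j+1)$.
\end{example}

\begin{thebibliography}{ELMNP06}

\bibitem[Cut86]{cutkosky}
S.~D. Cutkosky. Zariski decomposition of divisors on algebraic varieties. {\em Duke Math. J.} 53 (1986), 149--156.

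\bibitem[ELMNP06]{elmnp}
L.~Ein, R.~Lazarsfeld, M.~Musta\c{t}\u{a}, M.~Nakamaye and M.~Popa. Asymptotic invariants of base loci. {\em Ann. Inst. Fourier} 56 (2006), 1701--1734.

\bibitem[FJ07]{favre-jonsson}
C.~Favre and M.~Jonsson. Eigenvaluations. {\em Ann. Sci. \'Ecole Norm. Sup.} 40 (2007), 309--349.

\bibitem[GM93]{grassi-morrison}
A.~Grassi and D.~R. Morrison. Automorphisms and the K\"ahler cone of certain Calabi--Yau manifolds. {\em Duke Math. J.} 71 (1993), 831--838.

\bibitem[HN11]{hatami-norine}
H.~Hatami and S.~Norine. Undecidability of linear inequalities in graph homomorphism densities. {\em J. Amer. Math. Soc.} 24 (2011), 547--565.

\bibitem[K\"ur06]{kuronya}
A.~K\"uronya. Asymptotic cohomological functions on projective varieties. {\em Amer. J. Math.} 128 (2006), 1475--1519.

\bibitem[KLM13]{klm}
A.~K\"uronya, V.~Lozovanu and C.~Maclean. Volume functions of linear series. {\em Math. Ann.} 356 (2013), 635--652.

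\bibitem[Les14]{lesieutre}
J.~Lesieutre. The diminished base locus is not always closed. {\em Compos. Math.} 150 (2014), 1729--1741.

\bibitem[Mat93]{matiyasevich}
Yu.~V. Matiyasevich. {\em Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem[Mon13]{mondal}
P.~Mondal. How to determine the sign of a valuation on $\cc[x,y]$? arXiv preprint, 2013.

\bibitem[Mum70]{mumford}
D.~Mumford. {\em Abelian Varieties}. Oxford University Press, 1970.

\bibitem[Poo11]{poonen}
B.~Poonen. Automorphisms mapping a point into a subvariety. {\em J. Algebraic Geom.} 20 (2011), 785--794.

\bibitem[Xie14]{xie}
J.~Xie. Intersection of valuation rings in $k[x,y]$. arXiv:1403.6052.

\end{thebibliography}

\end{document}
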